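\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\WW}{\mathbf{W}_{\rho}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cell}{\mathcal{C}}
\newcommand{\ind}{\mathbf{1}}
\newenvironment{prooft}[1]{\vskip 2mm\noindent{\bf Proof of #1.}}
{\hfill$\square$\vskip 2mm}

\begin{document}
\title{\textbf{Unconditional limit laws for the extremes of Poisson-Delaunay
and Poisson-Voronoi tessellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
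Let $f$ be a geometric characteristic of the cells of a Poisson-Delaunay or
Poisson-Voronoi tessellation in $\RR^d$, $d\geq2$. We study the order statistics
of $f$ in a window whose volume goes to infinity. The known limit theorems need
the tail of the typical cell and a condition on the clusters of exceedances, and
both have to be established for each $f$ separately. We remove these hypotheses.
For the Delaunay tessellation and \emph{every} semialgebraic or globally
subanalytic $f$ with no atom at its upper endpoint, the order statistics converge
after an affine normalization, the extremal index exists, and the exceedances
converge to a compound Poisson process. For the Voronoi tessellation, the largest
cell has a Gumbel limit for every size functional, and the smallest cell has a
Weibull limit and an extremal index for every subanalytic size functional. A limit
law also holds for every homogeneous subanalytic characteristic of a bounded group
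of neighboring cells. The proofs combine a localization of the clusters with
o-minimal geometry and with a convexity property in the intensity. As an
application, we obtain the limit law of the smallest Delaunay volume in dimension
$d\geq3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\XX$ be a Poisson point process of intensity 1 in $\RR^d$, $d\geq2$. The
Voronoi cell of $x\in\XX$ is the set of locations for which $x$ is a nearest point
of $\XX$. The Delaunay cells are the simplices with vertices in $\XX$ whose
circumball contains no other point of $\XX$. We refer to \cite{SW} for both
tessellations. We write $\lambda_d$ for the Lebesgue measure, $B(z,r)$ for a
closed ball and $\kappa_d=\lambda_d(B(0,1))$.

Fix a bounded Borel set $W$ with $\lambda_d(W)=1$ and $\lambda_d(\partial W)=0$,
and let $\WW=\rho^{1/d}W$. Given a characteristic $f$ of the cells, let
$M^{(k)}_\rho$ be its $k$-th largest value over the cells with nucleus in $\WW$,
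and let $M_\rho=M_\rho^{(1)}$. Minima are treated by changing $f$ into $-f$. Two
questions arise as $\rho\to\infty$. Does $M_\rho$ have a limit law after an affine
normalization? Do the clusters of large values have a limiting size distribution?
The reciprocal of the mean cluster size is the \emph{extremal index} $\theta$ of
Leadbetter \cite{L}.

These questions were raised for tessellations by Calka and Chenavier \cite{CC},
who treated characteristic radii, and by Chenavier \cite{Ch}. The general theorem
of \cite{Ch} takes as input the tail of $f$ on the typical cell and a local
condition which excludes clusters. Without that condition it gives only an upper
and a lower extremal index, which need not agree. Chenavier and Robert \cite{CR}
obtain compound Poisson limits provided that the Palm probabilities of the cluster
sizes converge, and they estimate the limits by simulation. Basrak, Molchanov and
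Planini\'c \cite{BMP} assume regular variation and the existence of a tail
configuration. Otto \cite{O} proves Poisson limits for large cells under
hypotheses on the extremal shapes (for Delaunay cells, these must be the regular
simplices) and deduces Gumbel limits for particular size functionals. Rates for
particular radii are given in \cite{PS}. Nontrivial extremal indices have been
obtained one at a time: $3/4$ for the small angles of the planar Delaunay
tessellation \cite{CO} and, recently, $1/(2d)$ for the circumradii of the Voronoi
cells \cite{CDE}.

Thus the available results are conditional, or concern special characteristics. We
show that the limits exist for structural reasons, with nothing to compute and no
condition on the clusters to check.

\paragraph{Preliminaries.}
A set or a function is called \emph{tame} if it is globally subanalytic
\cite{vdD,DM}. This class contains everything which can be defined by finitely
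many equations, inequalities and quantifiers, using polynomials and analytic
functions restricted to compact boxes. For a simplex, it contains the volumes of
the faces, the inradius, the circumradius, the heights, the dihedral angles, the
eigenvalues of the stiffness matrix of linear finite elements, and all ratios,
maxima and minima of these.

One framework covers all our examples. A \emph{pattern} of order $n\geq2$ consists
of a semialgebraic set $\cA$ of $n$-tuples $o=(x_1,\ldots,x_n)$ of distinct points
of $\RR^d$, of positive measure, and of a semialgebraic family of compact sets
$Z(o)$, $o\in\cA$. We put $r(o)=\operatorname{diam}Z(o)$ and we require that
\begin{itemize}
\item $\cA$ is invariant under translations and dilations, and $Z$ commutes with
them;
\item $Z(o)$ contains $x_1,\ldots,x_n$, and also a ball of radius $c_0r(o)$ which
contains none of these points, where $c_0>0$ is a constant.
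\end{itemize}
A tuple $o\in\cA$ is an \emph{object} of a locally finite set $\chi$ if
$\chi\cap Z(o)=\{x_1,\ldots,x_n\}$. The $x_i$ are its \emph{generators}. Its
\emph{nucleus} $z(o)\in Z(o)$ is any measurable choice which commutes with
translations and dilations. A \emph{finite model} is a finite collection of
patterns. It is \emph{spherical} if every $Z(o)$ is a ball.
\begin{itemize}
\item The Delaunay cells form a spherical model: $o$ lists the vertices in
lexicographic order and $Z(o)$ is the circumball. So do the $k$-nearest neighbor
balls and the edges of the Gabriel graph.
\item For fixed $k$, the $k$-tuples of Delaunay cells whose circumballs have a
connected union $Z(o)$ form a finite model. Submodels describe the pairs of
adjacent Delaunay cells, the Voronoi faces with at most $k$ vertices, or the pairs
of vertices of a Voronoi cell.
\item The \emph{Voronoi model} has one pattern of each order $n\geq d+2$. Here
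$z(o)=x_1$, the other generators are the neighbors of $x_1$ in lexicographic
order, and $Z(o)$ is the flower $\bigcup_{y\in C}B(y,|y-x_1|)$ of the cell $C$ of
$x_1$. The constant $c_0$ does not depend on $n$.
\end{itemize}
By a \emph{model} we mean a finite model or the Voronoi model.

A \emph{characteristic} is a measurable, translation invariant real function
$f(o)$. It is tame if it is tame on each pattern. It is homogeneous of degree
$\alpha$ if $f(so)=s^\alpha f(o)$ for all $s>0$. The order statistics
$M_\rho^{(k)}$ now refer to the objects of $\XX$ with nucleus in $\WW$. An object
with $f(o)>v$ is an \emph{exceedance} of $v$, and $p(v)$ denotes the mean number
of exceedances per unit volume. For cells, $p(v)$ equals $\PP(f(\cell)>v)$ times
the intensity of the tessellation, where $\cell$ is the typical cell. Let
\[v^*=\sup\{v:p(v)>0\},\qquad
v(t)=t\ \text{ if }v^*=\infty,\qquad v(t)=v^*-1/t\ \text{ if }v^*<\infty.\]
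\emph{We assume throughout that $p(v)\to0$ as $v\uparrow v^*$.} Otherwise
$M_\rho=v^*$ with probability tending to 1, by ergodicity.

\paragraph{Order statistics and extremal index.}
We say that $f$ is \emph{regular} if it has the following three properties.
\begin{enumerate}[(R1)]
\item There are $c>0$, a rational $\mu$, an integer $\nu\geq0$ and a finite linear
combination $P$ of positive rational powers of $t$, possibly zero, such that
$p(v(t))$ is equivalent, as $t\to\infty$, to
\begin{equation}\label{form}c\,t^\mu(\log t)^\nu e^{-P(t)}.\end{equation}
\item There are $\theta\in(0,1]$ and a probability distribution $\pi$ on
$\{1,2,\ldots\}$, of mean $1/\theta$, with the following property. Whenever
$\rho\,p(v_\rho)\to\tau\in(0,\infty)$, the points $\rho^{-1/d}z(o)$ associated
with the exceedances of $v_\rho$ converge on $W$ to a compound Poisson process,
with cluster intensity $\theta\tau$ and cluster size distribution $\pi$. In
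particular
\[\PP(M^{(k)}_\rho\leq v_\rho)\longrightarrow
e^{-\theta\tau}\sum_{j=0}^{k-1}\frac{(\theta\tau)^j}{j!}\,\pi^{*j}([0,k-1]).\]
\item There are $a_\rho>0$ and $b_\rho$ such that
$\big((M_\rho^{(j)}-b_\rho)/a_\rho\big)_{j\leq k}$ converges in distribution for
every $k$. The limit of the maximum is of Gumbel type if $P\neq0$, of Fr\'echet
type if $P=0$ and $v^*=\infty$, and of Weibull type if $P=0$ and $v^*<\infty$.
\end{enumerate}

\begin{Th}\label{ThD}
Every tame characteristic of the Poisson-Delaunay cells, and more generally of a
spherical finite model, is regular.
\end{Th}

No continuity, monotonicity or homogeneity is assumed. The theorem applies for
instance to the usual measures of mesh quality, in every dimension. Its proof also
identifies $\theta$. It is the limiting probability that the circumball of a
typical exceedance meets no \emph{larger} circumball of an exceedance. Up to an
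error which is exponentially small in $K$, uniformly in $f$ and in the threshold,
this event is decided by the Poisson points in a shell of volume $K$. The theorem
fails for general continuous $f$ (Example \ref{ExOsc}).

\paragraph{Homogeneous characteristics.}
In the next result, $f$ need not be tame, and the clusters may be arbitrarily
large.

\begin{Th}\label{ThG}
In any model, let $f$ be homogeneous of degree $\alpha>0$. Assume that $p(0)>0$
and that $f/r^\alpha$ is essentially bounded above. Let
$\beta=\operatorname{ess\,inf}\lambda_d(Z(o))/f_+(o)^{d/\alpha}\in(0,\infty)$.
Then there is a function $u_\rho\sim\beta^{-1}\log\rho$ such that
\[\PP\big(\beta\,((M_\rho)_+^{d/\alpha}-u_\rho)\leq x\big)\longrightarrow
e^{-e^{-x}},\qquad x\in\RR.\]
Consequently $M_\rho$ has a Gumbel limit after an affine normalization.
\end{Th}

\begin{Th}\label{ThH}
For every tame homogeneous characteristic of a finite model, $M_\rho$ converges
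after an affine normalization to a Fr\'echet, Weibull or Gumbel law. More
precisely, either $f$ is regular with $P=0$, or Theorem \ref{ThG} applies to $f$
or to $-1/f$.
\end{Th}

A \emph{size functional} is a measurable function $\Sigma\geq0$ on convex bodies,
not identically zero, which is translation invariant, increasing for inclusion and
homogeneous of some degree $\alpha>0$. All intrinsic volumes are examples. The
volume, the surface area, the diameter, the width, the inradius and the
circumradius are tame examples.

\begin{Th}\label{ThV}
Let $\Sigma$ be a size functional. Over the Poisson-Voronoi cells with nucleus in
$\WW$, the maximum of $\Sigma$ has a Gumbel limit after an affine normalization.
If $\Sigma$ is tame, then $-\Sigma$ is regular with $P=0$. In particular, the
minimum has a Weibull limit and an extremal index.
\end{Th}

These are existence theorems. They give no rate of convergence, and the constants
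are not explicit in general. They can however be computed in examples. In Section
\ref{sec:minvol} we do so for the smallest Delaunay volume in dimension $d\geq3$,
a case left open in Section 3.3 of \cite{Ch}.

\medskip
Section \ref{sec:general} proves that a tame characteristic is regular as soon as
its clusters can be localized. Section \ref{sec:delaunay} shows that this is
always possible for Delaunay cells. Section \ref{sec:homog} deals with Theorems
\ref{ThG} and \ref{ThH}, and Section \ref{sec:voronoi} with Theorem \ref{ThV}. The
last section computes an extremal index and shows the role of our hypotheses.
Below, $c$ is a positive constant whose value may change from line to line. It
never depends on the asymptotic parameters or on the object.

\section{Extreme values under a localization condition}\label{sec:general}

\subsection{A general criterion}

Put $\Phi(o)=\lambda_d(Z(o))$, so that $r^d/c\leq\Phi\leq cr^d$. Let $m$ be the
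Lebesgue measure on tuples modulo translations, that is, on
$(x_2-x_1,\ldots,x_n-x_1)$, summed over the patterns. Let $\QQ=e^{-\Phi}m$ and
\[\XX^o=\{x_1,\ldots,x_n\}\cup(\XX\setminus Z(o)).\]
Represent each class by the tuple with $z(o)=0$. The Mecke formula gives, for
measurable $h\geq0$,
\begin{equation}\label{mecke}
\EE\sum_{o\text{ object of }\XX}h(o,\XX)
=\int\!\!\int_{\RR^d}\EE\,h(o+x,\XX^o+x)\,dx\,\QQ(do).
\end{equation}
In particular $p(v)=\QQ(f>v)$. Under the probability $\PP_v$, the tuple $o$ has
law $\QQ(\,\cdot\,|f>v)$ and is independent of $\XX$. Then $\XX^o$ is the
configuration seen from a typical exceedance.

We order the objects by increasing $r(o)$. Ties are broken by the index of the
pattern, and then lexicographically. This total order $\prec$ is semialgebraic and
translation invariant. Let
\[\cN(o)=\{o'\text{ object of }\XX^o:\ o'\succ o,\ Z(o')\cap Z(o)\neq\varnothing\}.\]

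\medskip
\textsc{Condition (L)}: \textit{for every $\varepsilon>0$ there are an integer
$n_0$ and a ball $S(o)\ni x_1$, which depends on $o$ in a tame way and commutes
with translations, such that the following holds for all $v$ close to $v^*$. With
$\PP_v$-probability at least $1-\varepsilon$, the ball $S(o)$ contains at most
$n_0$ points of $\XX^o$, and it contains $Z(o)$ and all the sets $Z(o')$,
$o'\in\cN(o)$.}

\begin{Prop}\label{PropL}
In any model, a tame characteristic which satisfies \textsc{Condition (L)} is
regular. If the balls $S(o)$ can be chosen with a radius independent of $o$, then
$P=0$.
\end{Prop}

The proof rests on three lemmas. The first one collects basic estimates. Its first
assertion is a gamma-type result in the sense of \cite{MZ}.

\begin{Le}\label{Lbasic}
\begin{enumerate}[(i)]
\item The measure $\QQ$ is finite. Conditionally on a pattern of order $n$, the
variable $\Phi$ is Gamma$(n-1,1)$ distributed and independent of the shape
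$\Phi^{-1/d}o$. Moreover $\QQ(\Phi>s)\leq e^{-s+o(s)}$ and
$\QQ(r>u)\leq ce^{-u^d/c}$.
\item If $u\geq4r(o)/c_0$, the probability that $\XX^o$ has an object $o'$ with
$Z(o')\cap Z(o)\neq\varnothing$ and $r(o')>u$ is at most $ce^{-u^d/c}$.
\end{enumerate}
\end{Le}

For a characteristic $g\geq0$, define
\[\Lambda_v(g)=\EE_v\Big[(1-e^{-g(o)})\exp\Big(-\sum_{o'\in\cN(o)}g(o')\Big)\Big].\]
The second lemma is a spatial form of the runs formula of O'Brien \cite{OB} and
Rootz\'en \cite{Ro}, with time replaced by $\prec$. Related anchoring devices are
used in \cite{BMP}.

\begin{Le}\label{Lblocks}
Assume that $\rho\,p(v_\rho)\to\tau\in(0,\infty)$. Let $B_1,\ldots,B_k\subset W$
be disjoint Borel sets with negligible boundaries. Let $g_1,\ldots,g_k\geq0$ be
characteristics, depending on $\rho$, which vanish on $\{f\leq v_\rho\}$. Then
\[\EE\exp\Big(-\sum_{i}\sum_{z(o)\in\rho^{1/d}B_i}g_i(o)\Big)
-\exp\Big(-\tau\sum_i\lambda_d(B_i)\Lambda_{v_\rho}(g_i)\Big)\longrightarrow0.\]
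\end{Le}

Tameness is used only in the third lemma.

\begin{Le}\label{Ltame}
Under the hypotheses of Proposition \ref{PropL}, property (R1) holds, with $P=0$
in the case of constant radii. Moreover, let $v_1(t)\leq\cdots\leq v_k(t)<v^*$ be
tame functions tending to $v^*$. Then the law under $\PP_{v_1(t)}$ of the vector
\[\xi_t=\Big(\ind_{f(o)>v_i(t)},\ \#\{o'\in\cN(o):f(o')>v_i(t)\}\Big)_{i\leq k}\]
converges, as $t\to\infty$, to a probability distribution on $\mathbb{Z}^{2k}$.
\end{Le}

\begin{prooft}{Proposition \ref{PropL}}
Property (R1) is part of Lemma \ref{Ltame}. Let $Y$ be the number of exceedances
of $v$ in $\cN(o)$. By the same lemma, the limits
$y_j=\lim_{v\uparrow v^*}\PP_v(Y=j)$ exist and add up to 1. For $g=s\ind_{f>v}$
and $\zeta=e^{-s}$, we get
\[\Lambda_v(g)\longrightarrow(1-\zeta)\sum_{j\geq0}y_j\zeta^j
=\sum_{j\geq1}(y_{j-1}-y_j)(1-\zeta^j).\]
By Lemma \ref{Lblocks}, the numbers of exceedances in disjoint sets converge
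jointly to independent variables. The limit associated with $B$ has generating
function
\[\exp\Big(-\tau\lambda_d(B)\sum_{j\geq1}(y_{j-1}-y_j)(1-\zeta^j)\Big).\]
For $j\geq1$, the coefficient of $\zeta^j$ is
$\tau\lambda_d(B)(y_{j-1}-y_j)+O(\lambda_d(B)^2)$. It is non-negative and $B$ can
be arbitrarily small, so $(y_j)$ is non-increasing. Hence (R2) holds with
\begin{equation}\label{theta}
\theta=y_0=\lim_{v\uparrow v^*}\PP_v(Y=0)>0,\qquad
\pi_j=\frac{y_{j-1}-y_j}{\theta},
\end{equation}
and $\sum_jj\pi_j=\theta^{-1}\sum_jy_j=\theta^{-1}$.

We turn to (R3). Since $p(v(t))\to0$, either $P=0$ and $\mu<0$, or $P$ has a
positive leading coefficient. In the latter case $tP'(t)\to\infty$. Define
\[(a(t),\,b(t),\,\tau(y))=\begin{cases}
(t,\ 0,\ y^{\mu}),\quad y>0,&\text{if }P=0,\ v^*=\infty,\\
(1/t,\ v^*,\ |y|^{-\mu}),\quad y<0,&\text{if }P=0,\ v^*<\infty,\\
(v'(t)/P'(t),\ v(t),\ e^{-y}),\quad y\in\RR,&\text{if }P\neq0.\end{cases}\]
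In each case (R1) gives $p(a(t)y+b(t))/p(v(t))\to\tau(y)$. Choose $t_\rho$ with
$\rho\,p(v(t_\rho))\to1$, and let $a_\rho=a(t_\rho)$ and $b_\rho=b(t_\rho)$. By
(R2), each normalized order statistic has a continuous limit law, and that of the
maximum is $e^{-\theta\tau(y)}$. Finally, the levels $v_i(t)=a(t)y_i+b(t)$ are
tame in $t$. For $g=\sum_is_i\ind_{f>v_i(t)}$, the quantity $\Lambda_{v_1(t)}(g)$
is the mean of a fixed bounded function of $\xi_t$, so it converges. By Lemma
\ref{Lblocks}, the numbers of exceedances of finitely many levels converge
jointly. Hence so do the order statistics.
\end{prooft}

\subsection{Proofs of Lemmas \ref{Lbasic} and \ref{Lblocks}}

\begin{prooft}{Lemma \ref{Lbasic}}
(i) The generators lie in $B(x_1,r(o))$ and $\Phi\geq r^d/c$, so each pattern has
finite mass. The dilation of ratio $s$ multiplies $\Phi$ by $s^d$ and $m$ by
$s^{d(n-1)}$. This gives the Gamma law and the independence. Let $\gamma_n$ be the
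mass of the patterns of order $n$. For $0<a<1$,
\[\int e^{a\Phi}\,d\QQ=\sum_n\gamma_n(1-a)^{-(n-1)}<\infty.\]
Indeed the sum is finite in a finite model. In the Voronoi model, the typical cell
has $k$ facets with probability at most $c^kk^{-2k/(d-1)}$ (see Section 2.2 of
\cite{BC}). Markov's inequality gives both tail bounds.

(ii) Suppose that $2^ju<r(o')\leq2^{j+1}u$. Then $Z(o')$ contains a ball of radius
$c_02^ju$, located within distance $c2^ju$ of $z(o)$, which contains no point of
$\XX^o$. Since $Z(o)\subset B(z(o),c_0u/4)$, this ball contains a ball four times
smaller which avoids $Z(o)$. Therefore one of at most $c$ deterministic cubes of
side $2^ju/c$ contains no point of $\XX$. It remains to sum over $j\geq0$.
\end{prooft}

\begin{prooft}{Lemma \ref{Lblocks}}
Put $v=v_\rho$, $\ell=\rho^{1/(4d)}$ and $L=\rho^{1/(2d)}$. In each set
$\rho^{1/d}B_i$ we place $(\lambda_d(B_i)+o(1))\rho/L^d$ cubes of side $L$, in
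such a way that all mutual distances exceed $2\ell$. We discard the exceedances
whose nucleus lies outside these cubes, and those with $r(o)>\ell$. The mean
number of discarded exceedances tends to 0, by \eqref{mecke} and Lemma
\ref{Lbasic}(i).

For a cube $D\subset\rho^{1/d}B_i$, let $T_D$ be the sum of $g=g_i$ over the
remaining exceedances with nucleus in $D$. These sums are independent, and
$\PP(T_D>0)\leq L^dp(v)\to0$. So it is enough to prove that
\begin{equation}\label{block}
\EE[1-e^{-T_D}]=L^dp(v)\,(\Lambda_v(g)+o(1)).
\end{equation}
With both sums running over the objects counted in $T_D$, we have the telescoping
identity
\[1-e^{-T_D}=\sum_o(1-e^{-g(o)})\exp\Big(-\sum_{o'\succ o}g(o')\Big).\]
Apply \eqref{mecke}. The left-hand side of \eqref{block}, divided by $L^dp(v)$,
becomes the $\PP_v$-mean of a variable with values in $[0,1]$, the nucleus of $o$
being placed uniformly in $D$. This variable is the one which defines
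$\Lambda_v(g)$, except in the following cases.
\begin{enumerate}[(a)]
\item The nucleus of $o$ is within $2\ell$ of $\partial D$. This has probability
$O(\ell/L)$.
\item We have $r(o)>\sqrt\ell$. This has probability
$\QQ(r>\sqrt\ell)/p(v)\to0$ at most.
\item We have $r(o)\leq\sqrt\ell$, and $r(o')>\ell$ for some $o'\in\cN(o)$. This
has vanishing probability by Lemma \ref{Lbasic}(ii).
\item Some exceedance $o'$ of $\XX^o$ has its nucleus in $D$ and satisfies
$Z(o')\cap Z(o)=\varnothing$. Such an $o'$ is also an object of $\XX$, which is
independent of $o$. So this has probability at most $L^dp(v)\to0$.
\end{enumerate}
This proves \eqref{block}.
\end{prooft}

\subsection{Tame integrals and proof of Lemma \ref{Ltame}}

We use three known results.
\begin{enumerate}[(T1)]
\item (See \cite{vdD,DM}.) Tame sets are stable under Boolean operations, products
and projections. A tame subset of $\RR$ is a finite union of intervals. A tame set
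has positive measure if and only if it has interior points. For large $t$, a tame
function of $t$ is the sum of a convergent Puiseux series in $1/t$, with finitely
many positive powers of $t$.
\item (Comte, Lion and Rolin \cite{CLR}; see also \cite{CM}.) If the fibres of a
tame set have finite volumes, then the volume is a \emph{constructible} function
of the parameters, that is, a polynomial in tame functions and in logarithms of
positive tame functions. By (T1), a constructible function of one variable is
either zero for large $t$ or equivalent to some $\pm c\,t^\mu(\log t)^\nu$.
\item (The preparation theorem of Lion and Rolin \cite{LR}, on a cylinder which is
unbounded in both variables; see Section 2 of \cite{CM}.) Given finitely many tame
functions of $(s,t)$ near infinity, there is a region $\{s>s_0,\ t>\phi(s)\}$,
with $\phi$ tame, on which each of them has the form
\[a_0(s)\,t^{\mu_0}\,U\big(a_1(s)t^{\mu_1},\ldots,a_N(s)t^{\mu_N}\big).\]
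Here the $a_i$ are tame and the $\mu_i$ are rational. The argument of $U$ is
bounded, and $U$ is analytic and does not vanish on a neighborhood of the closure
of its range.
\end{enumerate}

Asymptotics of power-logarithmic type are classical for Laplace integrals with a
fixed analytic phase \cite{AGV}, and Gaussian integrals over tame sets are studied
in \cite{KR}. We need the following version, in which the domain moves.

\begin{Le}\label{Llaplace}
Let $A\subset(1,\infty)\times\RR^N$ and $\varphi:A\to[0,\infty)$ be tame. Assume
that $\lambda_N(\{x\in A_t:\varphi(t,x)\leq s\})\leq c(1+s)^c$ for all $t$ and
$s\geq0$. Then $I(t)=\int_{A_t}e^{-\varphi(t,x)}dx$ is either zero for large $t$,
or equivalent to a function of the form \eqref{form}. If $\varphi$ is bounded,
then $P=0$.
\end{Le}

\begin{prooft}{Lemma \ref{Llaplace}}
By (T1) we may assume that $\lambda_N(A_t)>0$ for all large $t$. The essential
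infimum $\varphi_0(t)$ of $\varphi(t,\cdot)$ is the infimum of those $s$ for which
$\{x\in A_t:\varphi(t,x)\leq s\}$ has interior points. It is therefore tame, and
$\varphi_0(t)-P(t)$ converges for some $P$ as in (R1). Put
\[V(t,s)=\lambda_N(\{x\in A_t:\varphi(t,x)\leq\varphi_0(t)+s\}),\quad s>0,
\qquad\text{so that}\qquad
I(t)=e^{-\varphi_0(t)}\int_0^\infty e^{-s}V(t,s)\,ds.\]
The function $V$ is positive, non-decreasing in $s$, and constructible by (T2).

Apply (T3) to the tame functions which occur in $V$. We ignore the $a_i$ which
vanish for large $s$. For $i\geq1$, boundedness forces $\mu_i\leq0$, and $a_i$ is
bounded when $\mu_i=0$. Let $q$ be a common denominator of all the exponents,
including those of the Puiseux series of the $a_i$. Choose an integer $M\geq1$ so
large that $s^M>\phi(s)$ for large $s$, and that $a_i(s)s^{M\mu_i}\to0$ whenever
$i\geq1$ and $\mu_i<0$. In the variables
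\[\sigma=s^{-1/q},\qquad u=(s^M/t)^{1/q},\]
the argument of $U$ is analytic. At $\sigma=0$ it reduces to a single point, which
lies in the closure of its range. Hence, after increasing $s_0$, each of our tame
functions is, on $\{s\geq s_0,\ t\geq s^M\}$, either zero or a monomial in $s$ and
$t$ times a function of $(\sigma,u)$ which is analytic and non-zero near the box
$[0,s_0^{-1/q}]\times[0,1]$. Taking logarithms where needed and using
$t^{-1/q}=u\sigma^M$, we obtain on this region a finite sum
\[V(t,s)=t^\mu s^{\mu'}\sum_{i,j}(\log t)^i(\log s)^jH_{ij}(\sigma,u),\]
with $H_{ij}$ analytic near the box. The $H_{ij}$ are not all zero. After
factoring out a power of $u$, we may assume that some $H_{ij}(\cdot,0)$ is not
identically zero. Let $\nu$ be the largest $i$ for which this happens. For $i>\nu$
we have $|H_{ij}|\leq cu=cs^{M/q}t^{-1/q}$. Two conclusions follow. First,
\begin{equation}\label{domination}
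V(t,s)\leq c\,s^c\,t^\mu(\log t)^\nu\qquad\text{for }s\geq s_0,\ t\geq s^M.
\end{equation}
Secondly, for fixed $s\geq s_0$,
\[w(s):=\lim_{t\to\infty}\frac{V(t,s)}{t^\mu(\log t)^\nu}
=s^{\mu'}\sum_j(\log s)^jH_{\nu j}(s^{-1/q},0),\]
and this is non-zero for large $s$.

When $t$ is large and $t<s^M$, the hypothesis gives
$V(t,s)\leq c(1+\varphi_0(t)+s)^c\leq cs^c$, while $t^\mu\geq s^{-M|\mu|}$. So
\eqref{domination} holds there too, with a larger $c$. When $0<s<s_0$, we have
$V(t,s)\leq V(t,s_0)$, and the limit $w(s)$ exists by (T2). Dominated convergence
now gives
\[I(t)\sim e^{-\varphi_0(t)}\,t^\mu(\log t)^\nu\int_0^\infty e^{-s}w(s)\,ds,\]
and the last integral is positive and finite.
\end{prooft}

\begin{prooft}{Lemma \ref{Ltame}}
Let $\mathcal H$ be the class of functions which are zero for large $t$ or
equivalent to a function of the form \eqref{form}. The ratio of two non-zero
members of $\mathcal H$ has a limit in $[0,\infty]$. It follows that $\mathcal H$
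is stable under finite sums.

Fix $\varepsilon\in(0,1/2]$, and take $n_0$ and $S$ from \textsc{Condition (L)}.
Let $G_\varepsilon$ be the event that $S(o)$ contains $Z(o)$ and at most $n_0$
points of $\XX^o$. Define $\xi_t'$ like $\xi_t$, but count only those $o'$ for
which $Z(o')\subset S(o)$. On $G_\varepsilon$, the vector $\xi'_t$ is a tame
function of $t$, of $o$ and of the points $y_1,\ldots,y_j$ of $\XX$ in
$S(o)\setminus Z(o)$. It takes finitely many values. For each value $\xi$, the
product $p(v_1(t))\,\PP_{v_1(t)}(G_\varepsilon,\ \xi_t'=\xi)$ is a finite sum,
over $j$ and over the patterns of order $n\leq n_0-j$, of the terms
\[\frac1{j!}\int\!\!\int_{(S(o)\setminus Z(o))^j}
\ind\{f(o)>v_1(t),\ Z(o)\subset S(o),\ \xi'_t=\xi\}\;
e^{-\lambda_d(S(o))}\,dy_1\cdots dy_j\,m(do).\]
Indeed, the density $e^{-\Phi(o)}$ of $\QQ$ is multiplied by the Poisson weight
$e^{-\lambda_d(S(o))+\Phi(o)}$. Only the volume of a ball remains in the exponent,
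and this volume is tame. All the points lie in $S(o)$, so the growth hypothesis of
Lemma \ref{Llaplace} holds. Hence each product belongs to $\mathcal H$, and so
does their sum $p_\varepsilon(t)=p(v_1(t))\,\PP_{v_1(t)}(G_\varepsilon)$.

For large $t$ we have
$(1-\varepsilon)p(v_1(t))\leq p_\varepsilon(t)\leq p(v_1(t))$. So
$p_\varepsilon/p_{1/2}$ has a positive finite limit, and the upper and lower
limits of $p(v_1(t))/p_{1/2}(t)$ differ by a factor of at most
$(1-\varepsilon)^{-1}$. As $\varepsilon$ is arbitrary,
$p(v_1(t))\in\mathcal H$. Taking $v_1(t)=v(t)$ gives (R1), with $P=0$ if the radii
are constant.

Likewise, the conditional law of $\xi_t'$ given $G_\varepsilon$ converges on its
finite range. For large $t$ it is within $2\varepsilon$ of the law of $\xi_t$ in
total variation. The laws of $\xi_t$ therefore satisfy the Cauchy criterion, and
they converge.
\end{prooft}

\section{Extreme values of a Poisson-Delaunay tessellation}\label{sec:delaunay}

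\subsection{Proof of Theorem \ref{ThD}}

The circumball of an exceedance may be huge, and it then meets a huge number of
other circumballs. The next lemma shows that only a few of these are larger. This
is why we ordered the objects by size.

\begin{Le}\label{Lshell}
Let $B=B(z,R)$ and $B'=B(z',R')$ be intersecting balls with $R'\geq R$. Let $B''$
be the smallest ball centered at $z$ which contains $B'$. Then
$\lambda_d(B''\setminus B)\leq c\,\lambda_d(B'\setminus B)$.
\end{Le}

\begin{prooft}{Lemma \ref{Lshell}}
Let $\delta=|z'-z|\leq2R'$. If $w$ is a unit vector with
$\langle w,z'-z\rangle\geq\delta/2$, then $|z'+sw-z|\geq s+\delta/2$ for all
$s\geq0$. Thus $z'+sw\in B'\setminus B$ for $(R-\delta/2)_+<s\leq R'$, and
\[c\,\lambda_d(B'\setminus B)\geq R'^{\,d}-(R-\delta/2)_+^d
\geq R'^{\,d-1}\min(R',\,R'-R+\delta/2)\geq\tfrac13R'^{\,d-1}(R'-R+\delta).\]
On the other hand,
$\lambda_d(B''\setminus B)=\kappa_d((R'+\delta)^d-R^d)
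\leq d\kappa_d(3R')^{d-1}(R'-R+\delta)$.
\end{prooft}

\begin{prooft}{Theorem \ref{ThD}}
Let $S_K(o)$ be the ball with the same center as $Z(o)$ and with volume
$\Phi(o)+K$. It depends on $o$ semialgebraically. Fix $o$ and an integer
$k\geq0$, and consider the objects $o'\in\cN(o)$ for which $Z(o')$ is contained in
$S_{k+1}(o)$ but not in $S_k(o)$. By Lemma \ref{Lshell},
$\lambda_d(Z(o')\setminus Z(o))\geq k/c$. Each generator of $o'$ is either a
generator of $o$, or a point of $\XX$ in the shell $S_{k+1}(o)\setminus Z(o)$,
whose volume is $k+1$. The set $Z(o')\setminus Z(o)$ contains no further point of
$\XX$. By the Mecke formula, the mean number of such $o'$ is at most
$c(k+1)^ce^{-k/c}$. Summing over $k\geq K$, we obtain, uniformly in $o$,
\begin{equation}\label{shell}
\PP\big(Z(o')\not\subset S_K(o)\text{ for some }o'\in\cN(o)\big)\leq ce^{-K/c}.
\end{equation}
Apart from the generators of $o$, the number of points of $\XX^o$ in $S_K(o)$ is
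Poisson distributed with mean $K$. So \textsc{Condition (L)} holds, whatever $f$
is. Proposition \ref{PropL} concludes the proof.
\end{prooft}

\subsection{Minimum of the volumes, $d\geq3$}\label{sec:minvol}

Let $V_{\min}(\rho)$ be the smallest volume of a Delaunay cell with nucleus in
$\WW$. The quadratic order of the lower tail of the typical volume was found in
\cite{Ch}, where the limit law of the minimum was obtained for $d=2$ only.

\begin{Prop}\label{PropMin}
For $d\geq3$, the extremal index of the minimum of the volumes is 1, and
$\PP(\rho^{1/2}V_{\min}(\rho)\geq t)\to e^{-\eta_dt^2}$ for all $t\geq0$, where
\[\eta_d=\frac{d^d\kappa_d^3\,d!\,(d-3)!}{d+1}\cdot
\frac{\Gamma\big(\frac{d^2-2d-1}2\big)\,\Gamma\big(\frac d2\big)^d}
{\Gamma\big(\frac{d^2-2d}2\big)\,\Gamma\big(\frac{d-1}2\big)^{d+1}}.\]
In particular $\eta_3=24\pi^4$.
\end{Prop}

\begin{prooft}{Proposition \ref{PropMin}}
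Let $U_0,\ldots,U_d$ be independent and uniform on the unit sphere. Let $\Delta_j$
be the $j$-dimensional volume of the simplex spanned by $j+1$ of them. The
spherical Blaschke-Petkantschin formula \cite{SW} gives, for a set $E$ of
simplices,
\begin{equation}\label{BP}
\QQ(E)=\frac{(d\kappa_d)^{d+1}}{d+1}\int_0^\infty R^{d^2-1}e^{-\kappa_dR^d}\,
\EE\big[\Delta_d\,\ind_E(RU_0,\ldots,RU_d)\big]\,dR.
\end{equation}
We also use the moment formula of Miles \cite{Mi}:
\[\EE(j!\Delta_j)^s=
\frac{\Gamma\big(\frac{(j+1)(d+s)}2-j\big)}{\Gamma\big(\frac{(j+1)d+js}2-j\big)}
\bigg(\frac{\Gamma(\frac d2)}{\Gamma(\frac{d+s}2)}\bigg)^{j}\,
\prod_{i=1}^{j-1}\frac{\Gamma\big(\frac{d-j+i+s}2\big)}{\Gamma\big(\frac{d-j+i}2\big)}.\]
By analytic continuation, it holds for all real $s$ to the right of the first
pole. For $d\geq3$, it shows that $\EE\Delta_{d-1}^{-1}<\infty$, and that
$\EE\Delta_d^s\sim2A/(s+1)$ as $s\downarrow-1$, where
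\[A=d!\,\frac{\Gamma\big(\frac{d^2-2d-1}2\big)\,\Gamma\big(\frac d2\big)^d}
{\Gamma\big(\frac{d^2-2d}2\big)\,\Gamma\big(\frac{d-1}2\big)^{d+1}}.\]

Let $F$ be the volume of the facet spanned by $U_1,\ldots,U_d$, and let
$\{x:\langle x,e\rangle=h\}$, $|e|=1$, be its hyperplane. Then
$\Delta_d=F\,|\langle U_0,e\rangle-h|/d$. The density of $\langle U_0,e\rangle$ is
proportional to $(1-y^2)^{(d-3)/2}$, so it is bounded, and it is continuous at
$h$. Hence
\[\varepsilon^{-2}\,\EE[\Delta_d\ind_{\Delta_d<\varepsilon}\,|\,U_1,\ldots,U_d]
\leq c/F,\]
and the left-hand side converges as $\varepsilon\to0$. By dominated convergence,
$\varepsilon^{-2}\EE[\Delta_d\ind_{\Delta_d<\varepsilon}]$ has a limit. The
behavior of $\EE\Delta_d^s$ at $s=-1$ identifies this limit as $A$. Taking
$\varepsilon=v/R^d$ in \eqref{BP}, we obtain as $v\to0$
\[v^{-2}\,\QQ(\text{volume}<v)\longrightarrow\frac{(d\kappa_d)^{d+1}A}{d+1}
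\int_0^\infty R^{d^2-2d-1}e^{-\kappa_dR^d}dR=\eta_d.\]

The same bounds show that, given that the volume is less than $v$, the law of
$(R,F)$ is dominated by a finite measure on $(0,\infty)^2$ which does not depend
on $v$. The same is true for each facet. So, with probability close to 1 uniformly
in small $v$, the centered tuple $o$ lies in a compact set on which any $d$
vertices are affinely independent. By \eqref{shell}, we may also assume that all
the cells of $\cN(o)$ lie in a fixed ball $B$. Each of them has $j\geq1$ vertices
in $\XX$ and $d+1-j$ vertices in $o$. The mean number of those with volume less
than $v$ is thus bounded by a finite sum of terms
\[\lambda_{dj}\big(\{y\in B^j:
\lambda_d(\operatorname{conv}(x_{i_1},\ldots,x_{i_{d+1-j}},y))\leq v\}\big).\]
Each term is upper semicontinuous in $o$ and decreases to 0 with $v$. By Dini's
theorem, the convergence is uniform on the compact set. Hence $\theta=1$ by
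\eqref{theta}, and the limit law follows from (R2).
\end{prooft}

\section{Extreme values of homogeneous characteristics}\label{sec:homog}

\subsection{Proof of Theorem \ref{ThG}}

A logarithmic estimate of the tail is usually too weak to give a limit law. Here
it suffices, because raising the threshold amounts to raising the intensity, and
probabilities have a convexity property in the intensity. For continuous
increasing functionals of Voronoi cells, the estimate in Step 1 is due to Hug and
Schneider \cite{HS}.

\begin{prooft}{Theorem \ref{ThG}}
Let $h=f_+^{d/\alpha}$, which is homogeneous of degree $d$.

\textbf{Step 1. The exponential rate.} By Lemma \ref{Lbasic}(i),
$\QQ(h>t)\leq\QQ(\Phi>\beta t)\leq e^{-\beta t+o(t)}$. For each $\delta>0$, some
pattern gives positive mass to the event $\{\Phi/h<\beta+\delta\}$. This event
depends only on the shape, so the Gamma law of $\Phi$ gives
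$\QQ(h>t)\geq e^{-(\beta+\delta)t}/c$. Hence $\QQ(h>t)=e^{-\beta t+o(t)}$.

Fix an integer $K$ such that $\QQ(r>Kt^{1/d})\leq ce^{-2\beta t}$. Call an object
\emph{good} if $h(o)>t$ and $r(o)\leq Kt^{1/d}$. For an integer $L\geq1$, let $N$
be the number of good objects with nucleus in $t^{1/d}[0,L)^d$, and let
$q_L(t)=\PP(N\geq1)$. The variable $N$ depends only on the points of $\XX$ in
$t^{1/d}[-K,L+K]^d$. The volume of this cube is $V_Lt$, where $V_L=(L+2K)^d$. We
have $\EE N=e^{-\beta t+o(t)}$. Moreover, $N$ is bounded by a polynomial in the
number of points in the cube, so its moments grow at most polynomially in $t$. For
each $a>1$, H\"older's inequality gives $q_L\leq\EE N\leq ct^cq_L^{1/a}$.
Therefore
\begin{equation}\label{rate}\log q_L(t)=-\beta t+o(t).\end{equation}

\textbf{Step 2. Convexity.} Dilate the space by $t^{-1/d}$. Then $q_L(t)$ is the
probability of a \emph{fixed} event for a Poisson process of intensity $t$ in a
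fixed cube of volume $V_L$. Conditioning on the number of points, we get
\[e^{V_Lt}q_L(t)=\sum_{j\geq0}c_jt^j,\qquad c_j\geq0.\]
So $H(u)=\log\sum_jc_je^{ju}$ is convex. By \eqref{rate},
$e^{-u}H(u)\to V_L-\beta$. For each $\delta>0$,
\[\frac{H(u)-H(u-\delta)}\delta\leq H'(u)\leq\frac{H(u+\delta)-H(u)}\delta.\]
Letting $u\to\infty$ and then $\delta\to0$, we find that
$e^{-u}H'(u)\to V_L-\beta$. This means that $q_L'(t)/q_L(t)\to-\beta$. Hence
$\psi_L(t)=q_L(t)/(V_Lt)$ satisfies
\begin{equation}\label{hazard}
\psi_L(t+x)/\psi_L(t)\longrightarrow e^{-\beta x},\qquad x\in\RR.
\end{equation}

\textbf{Step 3. From cubes to the window.} The cube $t^{1/d}[0,L)^d$ is a union of
$L^d$ cubes of side $t^{1/d}$. Among them we can choose
$\lceil L/(2K+1)\rceil^d$ which are far enough apart to be independent. As
$q_1(t)\to0$, there is a constant $c$, independent of $L$, such that
\begin{equation}\label{compare}
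\psi_1(t)/c\leq\psi_L(t)\leq c\,\psi_1(t)\qquad\text{for }t\geq t_0(L).
\end{equation}
For large $\rho$, choose $t_\rho\to\infty$ with $\rho\,\psi_1(t_\rho)=1$. Then
$t_\rho\sim\beta^{-1}\log\rho$. Fix $x$ and let $t=t_\rho+x$. The mean number of
objects with nucleus in $\WW$ and $r(o)>Kt^{1/d}$ is at most
$c\rho e^{-2\beta t}\to0$. So only good objects matter.

Tile the space by cubes of side $(L+2K)t^{1/d}$. The \emph{core} of a tile is the
concentric cube of side $Lt^{1/d}$. The window contains $(1+o(1))\rho/(V_Lt)$
tiles. Their cores contain the nucleus of a good object independently, each with
probability $q_L(t)$. The rest of the window is covered by at most
$(c/L+o(1))\rho/t$ cubes of side $t^{1/d}$. Each of these contains the nucleus of
a good object with probability $q_1(t)$, and
$\rho\,q_1(t)/t\to V_1e^{-\beta x}$. By \eqref{hazard} and \eqref{compare},
\[\limsup_{\rho\to\infty}\Big|\PP\big((M_\rho)_+^{d/\alpha}\leq t_\rho+x\big)
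-\exp\big(-\rho\,\psi_L(t_\rho)\,e^{-\beta x}\big)\Big|\leq\frac{ce^{-\beta x}}L.\]
By a diagonal argument, we can let $L=L_\rho\to\infty$ so slowly that the
difference tends to 0 for all rational $x$, and that
$c_\rho=\rho\,\psi_{L_\rho}(t_\rho)$ stays in $[1/c,c]$. By monotonicity, the
difference then tends to 0 uniformly in $x$. The stated limit follows with
$u_\rho=t_\rho+\beta^{-1}\log c_\rho$. Since $u_\rho\to\infty$, the last assertion
follows by linearizing $y\mapsto y^{\alpha/d}$ at $u_\rho$.
\end{prooft}

\subsection{Proof of Theorem \ref{ThH}}

When Theorem \ref{ThG} does not apply, we show that the exceedances stay bounded,
and we use the following lemma.

\begin{Le}\label{Ltight}
In any model, let $f$ be tame. Assume that $r(o)$ and the order of $o$ are tight
under $\PP_v$ as $v\uparrow v^*$. Then $f$ is regular with $P=0$.
\end{Le}

\begin{prooft}{Lemma \ref{Ltight}}
Choose $K$ such that $r(o)$ and the order of $o$ are at most $K$ with probability
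at least $1-\varepsilon/3$. By Lemma \ref{Lbasic}(ii), for $u$ large the ball
$S(o)=B(x_1,K+u)$ then contains all the $Z(o')$, $o'\in\cN(o)$, except with
probability $\varepsilon/3$. The number of points of $\XX$ in this ball is tight.
So \textsc{Condition (L)} holds with a constant radius, and Proposition
\ref{PropL} applies.
\end{prooft}

\begin{prooft}{Theorem \ref{ThH}}
Let $\alpha$ be the degree of $f$. If $\alpha\neq0$, then $v^*\in\{0,\infty\}$ by
scaling. Consider the bounded non-increasing function
\[I(v)=m(\{o:r(o)\leq1,\ f(o)>v\}).\]

Suppose first that $I(v)>0$ for all $v<v^*$. By (T2),
$I(v(t))\sim c\,t^\mu(\log t)^\nu$. If $\alpha\neq0$, then
$j^{-\alpha}v(t)=v(j^{\pm\alpha}t)$. Since $I$ is bounded, it follows that
$I(j^{-\alpha}v)\leq cj^cI(v)$ for all $j\geq1$ and all $v$ close to $v^*$. This
bound is trivial if $\alpha=0$. Now $p(v)\geq I(v)/c$, and scaling by $j$ gives
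\[\QQ(f>v,\ j-1<r\leq j)\leq e^{-(j-1)^d/c}\,j^c\,I(j^{-\alpha}v)
\leq c\,j^ce^{-(j-1)^d/c}\,p(v).\]
So $r(o)$ is tight under $\PP_v$. The order is bounded, and Lemma \ref{Ltight}
applies.

Suppose now that $I(v_0)=0$ for some $v_0<v^*$. By scaling, almost every $o$
satisfies $s^\alpha f(o)\leq v_0\,r(o)^\alpha$ for all $s\in(0,1]$. This rules out
$\alpha=0$. If $v^*=\infty$, letting $s\to0$ shows that $\alpha>0$, and Theorem
\ref{ThG} applies to $f$. If $v^*=0$, then $v_0<0$, and letting $s\to0$ shows that
$\alpha<0$. In that case $0<-1/f\leq r^{-\alpha}/|v_0|$, and Theorem \ref{ThG}
applies to $-1/f$. Linearizing $y\mapsto-y^{\alpha/d}$ at $u_\rho$ gives a Gumbel
limit for $M_\rho$.
\end{prooft}

\section{Extreme values of a Poisson-Voronoi tessellation}\label{sec:voronoi}

A Voronoi cell may have any number of facets, so Theorem \ref{ThH} does not apply
to it. We reduce to a bounded number of facets by a quantitative Helly-type lemma,
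in the spirit of \cite{BKP}.

\begin{Le}\label{Lhelly}
There is an integer $k_d$ with the following property. Every $d$-dimensional
polytope $C$ has at most $k_d$ facet half-spaces whose intersection is contained
in a translate of $2d\,C$.
\end{Le}

\begin{prooft}{Lemma \ref{Lhelly}}
By John's theorem, we may assume after an affine map that
$B(0,1)\subset C\subset B(0,d)$. Let $|x|=2d$. The point $x/2$ is not interior to
$C$. So some facet half-space $\{y:\langle y,e\rangle\leq h\}$, with $|e|=1$ and
$h\geq1$, satisfies $\langle x,e\rangle\geq2h\geq h+1$. This half-space misses the
open unit ball centered at $x$. Cover the sphere of radius $2d$ by $k_d$ such
balls. The intersection of the corresponding half-spaces is convex, contains 0 and
misses the sphere. It is therefore contained in $B(0,2d)\subset2d\,C$.
\end{prooft}

\begin{prooft}{Theorem \ref{ThV}}
The functional $\Sigma$ is positive on bodies with interior points, and its value
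on a cell is at most $\Sigma(B(0,1))\,r(o)^\alpha$. So Theorem \ref{ThG} gives the
first assertion.

For $f=-\Sigma$ we have $v^*=0$. By Lemma \ref{Ltight}, we only need to prove a
tightness property. Under $\QQ$, the cell is distributed as the cell $\cell$ of 0
in $\XX\cup\{0\}$. Let $R=\max_{x\in\cell}|x|$, so that $r(o)\leq4R$, and let $N$
be the number of facets of $\cell$. We show that $R$ and $N$ are tight given
$\Sigma(\cell)<v$, as $v\downarrow0$.

For $y=(y_1,\ldots,y_j)$, let $C(y)$ be the cell of 0 in $\{0,y_1,\ldots,y_j\}$.
For $j\leq k_d$, put
\[I_j(v)=\lambda_{dj}\big(\{y\in B(0,1)^j:C(y)\text{ is bounded and }
\Sigma(C(y))<v\}\big).\]
If $\XX\cap B(0,1)$ consists of such a tuple, then $\Sigma(\cell)<v$ by
monotonicity. Hence
\begin{equation}\label{lower}
\PP(\Sigma(\cell)<v)\geq e^{-\kappa_d}I_j(v)/j!.
\end{equation}

Conversely, suppose that $\Sigma(\cell)<v$ and $i-1<R\leq i$. All the neighbors of
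0 lie in $B(0,2i)$. By Lemma \ref{Lhelly}, some $j\leq k_d$ of them form a tuple
$y$ such that $C(y)$ is bounded and $\Sigma(C(y))<(2d)^\alpha v$. Dividing by
$2di$, we see that the set of such tuples in $B(0,2i)^j$ has measure at most
$(2di)^{dj}I_j(v)$. Moreover, the following event $E_i$ occurs: some open ball of
radius $i-1$, centered in $B(0,i)$, contains no point of $\XX$. This event still
occurs after the points of $y$ are removed, and $\PP(E_i)\leq ce^{-i^d/c}$. The
Mecke formula and \eqref{lower} give, for all $n\geq0$,
\[\PP\big(i-1<R\leq i,\ N\geq n\ \big|\ \Sigma(\cell)<v\big)
\leq c\,i^c\;\PP\big(E_i,\ \#(\XX\cap B(0,2i))\geq n-k_d\big).\]
The right-hand side does not depend on $v$. It is bounded by the summable sequence
$ci^ce^{-i^d/c}$, and for fixed $i$ it tends to 0 as $n\to\infty$. Thus $R$ and
$N$ are tight.
\end{prooft}

\section{Some extremal indices and limits of the results}\label{sec:examples}

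Our first example shows how \eqref{theta} can be used. It gives a geometric
meaning to an index which was computed in \cite{Ch} from a covering theorem.

\begin{Ex}\label{ExR}
Let $f=R$ be the circumradius of a Delaunay cell. Under $\PP_v$, the shape of the
cell has the law of the typical shape, while $R>v\to\infty$. If the circumcenter
$z$ lies outside the cell, then the hyperplane of some facet separates it from the
cell. The cell on the other side of this facet has a larger circumradius, so
$Y\geq1$.

Suppose that $z$ is interior to the cell. There is $\delta>0$, depending only on
the shape, such that every vector $w$ satisfies
$\langle x_i-z,w\rangle\geq\delta R|w|$ for some vertex $x_i$. Let $B(z+w,R')$ be
another circumball with $R'\geq R$. No $x_i$ is interior to it, so $w\neq0$ and
$R^2-2\delta R|w|+|w|^2\geq R^2$. Thus $|w|\geq2\delta R$, and for large $R$ this
ball is not contained in $S_K(o)$. By \eqref{shell}, $Y=0$ with probability
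tending to 1. Hence
\[\theta=\PP(\text{the typical Delaunay cell contains its circumcenter}).\]
By Example 2 of \cite{Ch}, this is $1/2$ for $d=2$ and $35/128$ for $d=3$.
\end{Ex}

The second example shows that tameness cannot be replaced by continuity in Theorem
\ref{ThD}.

\begin{Ex}\label{ExOsc}
Let $d=2$. The circumradius $R$ and the area $A$ of the Delaunay cells have
extremal indices $1/2$ and 1 respectively \cite{Ch}, and their tails are
continuous and strictly decreasing. So we can choose increasing homeomorphisms
$g_1,g_2$ of $(0,\infty)$ such that the ratio $\QQ(g_1(R)>v)/\QQ(g_2(A)>v)$ has
lower limit 0 and upper limit $\infty$ as $v\to\infty$. Let
$f=\max(g_1(R),g_2(A))$, and choose $v_\rho$ with $\rho\,p(v_\rho)=\tau$. Then
$\PP(M_\rho\leq v_\rho)$ tends to $e^{-\tau/2}$ along one subsequence and to
$e^{-\tau}$ along another. This continuous characteristic has no extremal index.
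\end{Ex}

Theorem \ref{ThH} does not extend to the Voronoi model without a further
hypothesis. The number of facets is tame and homogeneous of degree 0. Its maximum
is concentrated on a bounded number of consecutive integers \cite{BC}, so it has
no continuous limit law. Finally, Theorem \ref{ThG} says nothing about cluster
sizes. We do not know whether the extremal index exists for the maximum of every
tame size functional of the Voronoi cells.

\begin{thebibliography}{99}\small
\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko.
\emph{Singularities of Differentiable Maps, Vol.~II}. Birkh\"auser, 1988.
\bibitem{BKP} I. B\'ar\'any, M. Katchalski and J. Pach. Quantitative Helly-type
theorems. \emph{Proc. Amer. Math. Soc.} 86, 1982.
\bibitem{BMP} B. Basrak, I. Molchanov and H. Planini\'c. Extremal behavior of
stationary marked point processes. arXiv:2210.01474.
\bibitem{BC} G. Bonnet and N. Chenavier. The maximal degree in a Poisson-Delaunay
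graph. \emph{Bernoulli} 26, 2020. arXiv:1804.01416.
\bibitem{CC} P. Calka and N. Chenavier. Extreme values for characteristic radii of
a Poisson-Voronoi tessellation. \emph{Extremes} 17, 2014.
\bibitem{CDE} P. Calka, C. D'Errico and N. Enriquez. Sharp asymptotics for the
maximal distance from the boundary to the nucleus of a typical Poisson-Voronoi
cell. arXiv:2511.11189.
\bibitem{Ch} N. Chenavier. A general study of extremes of stationary tessellations
with applications. arXiv:1310.5675 (we follow the numbering of this version).
Published in \emph{Stochastic Process. Appl.} 124, 2014.
\bibitem{CO} N. Chenavier and M. Otto. Compound Poisson process approximation
under $\beta$-mixing and stabilization. arXiv:2310.15009.
\bibitem{CR} N. Chenavier and C.~Y. Robert. Cluster size distributions of extreme
values for the Poisson-Voronoi tessellation. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{CM} R. Cluckers and D.~J. Miller. Stability under integration of sums of
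products of real globally subanalytic functions and their logarithms.
\emph{Duke Math. J.} 156, 2011. arXiv:0911.4373.
\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin. Nature log-analytique du
volume des sous-analytiques. \emph{Illinois J. Math.} 44, 2000.
\bibitem{vdD} L. van den Dries. A generalization of the Tarski-Seidenberg theorem,
and some nondefinability results. \emph{Bull. Amer. Math. Soc.} 15, 1986.
\bibitem{DM} L. van den Dries and C. Miller. Geometric categories and o-minimal
structures. \emph{Duke Math. J.} 84, 1996.
\bibitem{HS} D. Hug and R. Schneider. Asymptotic shapes of large cells in random
tessellations. \emph{Geom. Funct. Anal.} 17, 2007.
\bibitem{KR} T. Kaiser and J. Ruppert. Asymptotics of parameterized exponential
integrals given by Brownian motion on globally subanalytic sets. arXiv:1710.07085.
\bibitem{L} M.~R. Leadbetter. Extremes and local dependence in stationary
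sequences. \emph{Z. Wahrsch. Verw. Gebiete} 65, 1983.
\bibitem{LR} J.-M. Lion and J.-P. Rolin. Th\'eor\`eme de pr\'eparation pour les
fonctions logarithmico-exponentielles. \emph{Ann. Inst. Fourier} 47, 1997.
\bibitem{Mi} R.~E. Miles. Isotropic random simplices. \emph{Adv. Appl. Probab.} 3,
1971.
\bibitem{MZ} J. M{\o}ller and S. Zuyev. Gamma-type results and other related
properties of Poisson processes. \emph{Adv. Appl. Probab.} 28, 1996.
\bibitem{OB} G.~L. O'Brien. Extreme values for stationary and Markov sequences.
\emph{Ann. Probab.} 15, 1987.
\bibitem{O} M. Otto. Poisson approximation of Poisson-driven point processes and
extreme values in stochastic geometry. arXiv:2005.10116.
\bibitem{PS} F. Pianoforte and M. Schulte. Poisson approximation with applications
to stochastic geometry. arXiv:2104.02528.
\bibitem{Ro} H. Rootz\'en. Maxima and exceedances of stationary Markov chains.
\emph{Adv. Appl. Probab.} 20, 1988.
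\bibitem{SW} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}.
Springer, 2008.
\end{thebibliography}

\end{document}
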